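# ASYMPTOTIC OPTIMALITY OF MAXIMUM PRESSURE POLICIES WITHOUT RESOURCE POOLING

Claude

*Autonomous unpublished manuscript*

We study stochastic processing networks in heavy traffic with discounted holding costs. Dai and Lin [*Ann. Appl. Probab.* **18** (2008) 2239–2299] proved that, under complete resource pooling, maximum pressure policies are asymptotically optimal for quadratic costs. We remove the pooling condition. If the nominal processing plan is unique, maximum pressure policies driven by suitable convex potentials are asymptotically optimal for any number of bottlenecks, for a class of convex costs that contains the linear and quadratic ones. No availability condition on allocations is needed, and second moments suffice. Uniqueness of the plan cannot be dropped from this statement. Without uniqueness or convexity, we prove that the optimal cost still converges to the value of a Brownian control problem, and we construct asymptotically optimal review policies.

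*Key words and phrases.* Stochastic processing networks, maximum pressure policies, multiple bottlenecks, heavy traffic, Brownian control, state space collapse.

**1. Introduction.** This paper continues the study of the maximum pressure policies of Dai and Lin (2005). Dai and Lin (2008) proved that these policies asymptotically minimize workload and quadratic holding cost in heavy traffic. They assumed a unique nominal processing plan, complete resource pooling, an extreme-allocation-available (EAA) condition and moments of order $2+\varepsilon$. For linear costs they obtained $\varepsilon$-optimal policies that depend on the arrival rates. They named the construction of asymptotically optimal policies for networks with several bottlenecks as an open problem.

We solve this problem for discounted holding costs. With several bottlenecks, one cannot in general minimize the cost at all times simultaneously, so costs at different times must be weighed against each other.

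Theorem 1 makes no assumption on the number of bottlenecks or of nominal plans. It identifies the limit of the optimal costs and gives review policies that attain it. Theorem 2 shows that, for a unique plan and a convex cost, the limit is attained by maximum pressure policies. The only change to the rule of Dai and Lin is that the weighted buffer levels are replaced by the gradient of a convex function, which we call a potential. An example shows that Theorem 2 fails without uniqueness of the plan. Under complete resource pooling, Theorem 3 gives optimality at every fixed time, including for linear costs, using a family of potentials that depends only on the cost.

The closest result to Theorem 1 is due to Budhiraja and Ghosh (2006, 2012). They prove convergence of value functions for unitary networks with linear costs. They assume a unique plan that saturates every server, a nondegeneracy condition, deviation estimates for the primitives, and Lipschitz continuity of an associated Skorohod map. None of these is needed here. Atar, Castiel and Reiman (2022a) observed that multiple plans lead to a limit problem with controlled drift and variance. They prove a lower bound for parallel server systems with one-dimensional workload. In Atar, Castiel and Reiman (2022b) they attain it, with nonpreemptive policies, for two classes and two servers. Theorem 1 gives asymptotically optimal preemptive policies for any size and any workload dimension.

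Policies driven by a gradient appear in Stolyar (2004), Mandelbaum and Stolyar (2004) and, as $h$-MaxWeight policies, in Meyn (2009). Their optimality theorems concern one-dimensional workload, as do those of Ata and Kumar (2005) and Bell and Williams (2005). For several bottlenecks, Ata and Lin (2008), Shah and Wischik (2012) and Sharifnassab, Tsitsiklis and Golestani (2018) prove diffusion limits or state space collapse for given policies. Optimal policies are known for particular networks [Martins, Shreve and Soner (1996)], and Budhiraja and Johnson (2017) attain a greedy benchmark in resource sharing networks. Ata, Guang, Harrison and Si (2026) propose a policy based on the gradient of a Brownian value function and conjecture that it is nearly optimal. Theorem 2 proves optimality for a policy of this general type, but our potential differs from theirs and we make no claim about their policy.

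Several ideas in the proofs come from earlier work. The smoothing argument in Section 6 is that of Krylov (1999). Review policies with safety stocks go back to Harrison (1996), and Budhiraja and Ghosh (2012) also implement a Brownian control by short bursts of corrective activity. The Lyapunov function in Section 8 extends the one in Dai and Lin (2008). Lemma 6 adapts the induction behind the oscillation inequalities of Bernard and El Kharroubi (1991) and Williams (1998). Our potential comes from a problem with interventions at Poisson times, of the kind studied by Wang (2001).

We do not treat average costs, idleness costs or rates of convergence. The policies in Theorems 1 and 2 depend on the network data through fixed point equations, and we do not claim that these can be solved efficiently.

Sections 2 and 3 describe the networks and their Brownian model. Section 4 states the main results. Section 5 reduces Theorems 1 and 2 to four statements, which are proved in Sections 6–9. Section 10 proves Theorem 3. Two preliminary lemmas are proved in the Appendix.

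1.1. *Notation.* The Euclidean norm is $|\cdot|$, the vector of ones is $\mathbf 1$, and vector inequalities are componentwise. For a path $x$, put $\|x\|_t=\sup_{s\le t}|x(s)|$ and

$$\operatorname{Osc}(x,[s,t])=\sup_{s_1,s_2\in[s,t]}|x(s_2)-x(s_1)|,\qquad \omega_\delta(x,t)=\sup_{s_1,s_2\le t,\ |s_2-s_1|\le\delta}|x(s_2)-x(s_1)|.$$

A discount rate $\gamma>0$ is fixed. For a process $\xi$, put $\|\xi\|_*^2=\mathbb E\int_0^\infty e^{-\gamma t}|\xi(t)|^2dt$. Weak convergence is denoted by $\Rightarrow$. A sequence of processes is $C$-tight if it is tight in the Skorohod topology and all its limits are continuous. The letters $c$ and $C$ denote positive constants that may change from line to line. They never depend on time or on the scaling parameter $r$.

**2. Stochastic processing networks.** We use the model of Dai and Lin (2008). There are buffers $1,\dots,\mathbf I$, an inexhaustible outside buffer $0$, activities $1,\dots,\mathbf J$ and finitely many processors.

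2.1. *Activities and routing.* Activity $j$ occupies a nonempty set of processors, recorded in column $j$ of a zero–one matrix $A$. It processes one job from each buffer in a nonempty set $\mathcal B_j$. Either $\mathcal B_j=\{0\}$, and $j$ is an input activity, or $0\notin\mathcal B_j$, and $j$ is a service activity. There is at least one input activity. Each processor works on activities of one kind only.

The $\ell$th operation of activity $j$ requires $u_j(\ell)/\mu_j$ units of work. The $u_j(\ell)$ are positive and i.i.d. in $\ell$, with mean one and variance $\sigma_j^2<\infty$. On completion, the jobs move to other buffers or leave, according to routing variables that are i.i.d. in $\ell$. All these sequences are independent.

Let $\xi_j(\ell)$ be the resulting bounded change in the vector of buffer levels, and let $m_j=\mathbb E\xi_j(1)$. The input-output matrix $R$ has columns $-\mu_jm_j$. Let $S_j$ be the renewal counting process of $u_j$, and let $T_j(t)$ be the work given to activity $j$ by time $t$. The buffer levels are

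$$Z(t)=Z(0)+\sum_j\ \sum_{\ell\le S_j(\mu_jT_j(t))}\xi_j(\ell).\tag{2.1}$$

2.2. *Resource allocations.* An allocation is a vector $a\ge0$ of activity levels with $Aa\le\mathbf 1$ and with equality for each input processor. The allocations form a polytope $\mathcal A$, whose set of extreme points is $\mathcal E$. We say that $a$ *draws on* buffer $i$ if $i\in\mathcal B_j$ for some $j$ with $a_j>0$.

Service is preemptive-resume, and an interrupted activity keeps its jobs. An allocation is feasible if all the activities it uses can be supplied with jobs. We need only two consequences. Buffer levels are nonnegative, and an allocation is feasible whenever each buffer it draws on holds at least $\mathbf J$ jobs.

2.3. *Service policies.* A policy chooses a feasible allocation at each time $t$. The choice is a measurable function of $t$, of the completions and routings observed up to $t$, and possibly of an independent randomization.

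DEFINITION 1. A *potential* is a strongly convex function $f:\mathbb R^{\mathbf I}\to\mathbb R$ with Lipschitz gradient. The *maximum pressure policy* with potential $f$ and scale $r$ selects, at time zero and after each completion, a feasible $a\in\mathcal E$ that maximizes

$$\nabla f(Z(t)/r)\cdot Ra.$$

Ties may be broken by any rule. The policies of Dai and Lin (2008) correspond to $f(w)=\sum_i\alpha_iw_i^2$.

**3. Nominal plans and the Brownian model.** Consider networks indexed by $r=1,2,\dots$ that differ only in their rates $\mu_j^r$ and deterministic initial states $Z^r(0)$. In the $r$th network, a maximum pressure policy uses scale $r$ and that network's matrix $R^r$. From now on, $R$ denotes the limiting matrix.

ASSUMPTION 1 (Heavy traffic). There are $\mu_j>0$, $\hat\mu_j\in\mathbb R$ and $z\ge0$ such that $r(\mu_j^r-\mu_j)\to\hat\mu_j$ and $z^r:=Z^r(0)/r\to z$. The set of *nominal plans*

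$$\mathcal X=\{x\in\mathcal A:Rx=0\}$$

is nonempty.

Dai and Lin impose a rate of convergence on the traffic intensity alone. With several bottlenecks one number does not determine the drift, so we use the usual condition on the individual rates.

ASSUMPTION 2 (Accessibility). The buffers can be numbered so that, for each $k$, some allocation $a$ draws only on buffers $0,\dots,k-1$ and has $(Ra)_k<0$.

For networks that start empty, this only excludes redundant buffers. Indeed, list buffers in this way for as long as possible. No unlisted buffer can ever receive a job, so these buffers can be deleted together with the activities that need them.

Define

$$\mathcal C=\{-sRa:s\ge0,\ a\in\mathcal A\},\qquad \Phi(p)=\max_{a\in\mathcal A}p\cdot Ra.$$

The polyhedral cone $\mathcal C$ consists of the displacements that can be made instantly on diffusion scale. We have $\Phi\ge0$, and $\Phi(p)=0$ exactly when $p\cdot v\ge0$ for all $v\in\mathcal C$. Following Harrison and Van Mieghem (1997), we call $a\in\mathcal E$ *reversible* if $Ra\in\mathcal C$.

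LEMMA 1. (a) *Every sufficiently small $v\in\mathcal C$ equals $-Ra$ for some $a\in\mathcal A$, chosen measurably in $v$. Consequently $-p\cdot v\le C|v|\Phi(p)$ for all $p$ and all $v\in\mathcal C$.*

(b) *There is a vector $y^\circ$ with $\Phi(y^\circ)=0$ and $-y^\circ\cdot Ra\ge1$ for every irreversible $a\in\mathcal E$.*

(c) *For each $k$ there is an allocation $a^k$, drawing only on buffers $0,\dots,k-1$, such that $d^k:=-Ra^k\ge0$ and $d_i^k>0$ for $i\le k$.*

We fix a multiple $d$ of $d^{\mathbf I}$ with $d\ge\mathbf 1$. Thus $d\in\mathcal C$. Define the linear maps

$$b(a)=\sum_j\hat\mu_ja_jm_j,\qquad \Gamma(a)=\sum_j\mu_ja_j\Sigma_j,\qquad\text{where }\Sigma_j=\operatorname{Cov}(\xi_j(1))+\sigma_j^2m_jm_j'.$$

DEFINITION 2. A *Brownian pair* consists of continuous adapted processes $(X,\bar T)$ that start at zero, such that $\bar T(t)-\bar T(s)\in(t-s)\mathcal A$ for $s<t$ and $X-b(\bar T)$ is a martingale with quadratic covariation $\Gamma(\bar T)$.

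A *Brownian control* from $z$ consists of a Brownian pair with $R\bar T\equiv0$ and an adapted process $U$, right continuous with left limits. We require that $U(0)$ and all increments of $U$ lie in $\mathcal C$, and that

$$Z=z+X+U\ge0.$$

If $\mathcal X=\{x^*\}$, then $X$ is a Brownian motion with generator

$$Lf=b(x^*)\cdot\nabla f+\tfrac12\operatorname{tr}(\Gamma(x^*)D^2f).$$

This is the model of Harrison (2000), written in terms of displacements. In general, the choice of plan also controls the drift and covariance. The covariance may be singular.

**4. Asymptotic optimality and the main results.** Assumptions 1 and 2, and the following assumption, hold throughout.

ASSUMPTION 3 (Holding cost). The function $h:\mathbb R_+^{\mathbf I}\to[0,\infty)$ tends to infinity as $|q|\to\infty$, and $\sqrt{1+h}$ is Lipschitz.

Examples are positive definite quadratic forms and $h(q)=\sum_ih_iq_i^{p_i}$ with $h_i>0$ and $1\le p_i\le2$. Put $\hat Z^r(t)=Z^r(r^2t)/r$ and $\bar T^r(t)=T^r(r^2t)/r^2$, and define

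$$H^r(\pi)=\mathbb E\int_0^\infty e^{-\gamma t}h(\hat Z^r(t))\,dt,\qquad V^r=\inf_\pi H^r(\pi).$$

The infimum is over all policies. Let $V(z)$ be the infimum of $\mathbb E\int_0^\infty e^{-\gamma t}h(Z(t))dt$ over all Brownian controls from $z$. A sequence $\pi^r$ is *asymptotically optimal* if $H^r(\pi^r)-V^r\to0$.

THEOREM 1. *We have $V^r\to V(z)<\infty$. There are review periods $\delta_r\to0$ for which the review policies of Section 7 are asymptotically optimal.*

THEOREM 2. *Suppose that the nominal plan is unique and $h$ is convex. For every $\varepsilon>0$ there is a potential $f$, independent of $r$, whose maximum pressure policies $\pi_f^r$ satisfy*

$$\limsup_{r\to\infty}H^r(\pi_f^r)\le V(z)+\varepsilon.$$

*Consequently, there is an asymptotically optimal sequence of maximum pressure policies.*

EXAMPLE. Uniqueness cannot be omitted from Theorem 2. Take one initially empty buffer, Poisson arrivals at rate one, $h(q)=q$ and $\gamma=1$. A single server has two activities. The first has exponential processing times with rate $1+1/(4r)$, and the second has deterministic unit processing times.

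For any potential, the pressure of the second activity lies between those of idling and of the first activity. If ties are broken against the second activity, it is never used. Apply Theorem 1 to the network without it. The limiting cost is then at least that of a reflecting Brownian motion with drift $-1/4$ and variance $2$.

A driftless reflecting Brownian motion with variance $\sigma^2$ has cost $\sigma/\sqrt2$. A drift of $-1/4$ lowers the cost by at most $1/4$. Hence every such sequence of maximum pressure policies has $\liminf H^r\ge3/4$. Using only the second activity gives $V(0)\le1/\sqrt2<3/4$.

We next return to complete resource pooling, in the form

$$\mathcal C=\{v:y\cdot v\ge0\}\quad\text{for some }y\ge0,\ y\ne0.\tag{4.1}$$

Under the assumptions of Dai and Lin (2008), this follows from their (6.12) and Lemma 5. Suppose that $\mathcal X=\{x^*\}$. Let $W^*$ be a reflecting Brownian motion from zero with drift $y\cdot b(x^*)$ and variance $y'\Gamma(x^*)y$, and put

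$$h^*(s)=\min\{h(q):q\ge0,\ y\cdot q=s\}.$$

Call a sequence of policies *efficient* if $\bar T^r(t)\to x^*t$ in probability for all $t$.

THEOREM 3. *Suppose that the nominal plan is unique, (4.1) holds and $z=0$. Let $h$ be convex, with $h(q)>h(0)$ for $q\ne0$. There are explicit potentials $f_\theta$, depending only on $h$ and $\theta$, and a sequence $\theta_r\to0$ such that the maximum pressure policies with potentials $f_{\theta_r}$ are efficient and satisfy*

$$\big(y\cdot\hat Z^r(t),\,h(\hat Z^r(t))\big)\Rightarrow\big(W^*(t),\,h^*(W^*(t))\big),\qquad t>0.$$

*Every efficient sequence satisfies, for all $t$ and $\eta$,*

$$\liminf_r\mathbb P(y\cdot\hat Z^r(t)>\eta)\ge\mathbb P(W^*(t)>\eta),\qquad \liminf_r\mathbb P(h(\hat Z^r(t))>\eta)\ge\mathbb P(h^*(W^*(t))>\eta).$$

*If the EAA condition holds and $h(q)=\sum_i\alpha_iq_i^2$, the fixed potential $f=h$ may be used.*

**5. An outline of the proofs.** Adding a constant to $h$ changes none of the assertions. From now on we assume that $h\ge1$ and that $\sqrt h$ has Lipschitz constant $\Lambda$.

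Let $a^r(t)$ be the allocation in use at time $r^2t$. Times below are on the diffusion scale. Define $U^r$ and $X^r$ by

$$U^r(t)=-rR\bar T^r(t)=-r\int_0^tRa^r(s)\,ds,\qquad \hat Z^r=z^r+X^r+U^r.\tag{5.1}$$

Both processes can be observed by the controller, and the increments of $U^r$ lie in $\mathcal C$.

LEMMA 2. *Consider any sequence of policies.*

(a) *The sequence $(X^r,\bar T^r)$ is $C$-tight. For each $t$, the variables $\|X^r\|_t^2$ are uniformly integrable and have mean at most $C(1+t^2)$. There is a function $\epsilon_0(\delta)$, independent of the policies and tending to zero with $\delta$, such that*

$$\limsup_r\|\omega_\delta(X^r,\cdot)\|_*\le\epsilon_0(\delta).$$

*The same bound on $\omega_\delta$ holds for every Brownian pair.*

(b) *For $k=0,1,\dots$, let $\chi_k^r$ be a tight sequence of random vectors, determined by the history up to a fixed time $t_k$. In every weak limit $(X,\bar T,(\chi_k))$ of $(X^r,\bar T^r,(\chi_k^r))$, the pair $(X,\bar T)$ is a Brownian pair for a right continuous filtration in which each $\chi_k$ is $\mathcal F_{t_k}$-measurable.*

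We compare the networks and the Brownian model with one problem in discrete time. For $0<\delta\le1$ and $x\in\mathcal X$, let $G_x$ be Gaussian with mean $\delta b(x)$ and covariance $\delta\Gamma(x)$. Section 6 constructs a solution on $\mathbb R^{\mathbf I}$ of

$$V_\delta(w)=\min\big\{\delta h(q)+e^{-\gamma\delta}\,\mathbb EV_\delta(q+G_x):\ q\in w+\mathcal C,\ q\ge0,\ x\in\mathcal X\big\},\tag{5.2}$$

with $V_\delta(z)$ bounded in $\delta$.

PROPOSITION 1. *We have $\limsup_{\delta\to0}V_\delta(z)\le\min\{V(z),\liminf_rV^r\}$.*

PROPOSITION 2. *There are review policies $\pi_\delta^r$ and Brownian controls with state processes $Z_\delta$ such that $\limsup_rH^r(\pi_\delta^r)$ and the cost of $Z_\delta$ are both at most $V_\delta(z)+o(1)$ as $\delta\to0$. If $h$ is convex, then $\mathbb E\int_0^\infty e^{-\gamma t}\|Z_\delta\|_t^2dt<\infty$.*

PROOF OF THEOREM 1. The two propositions give

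$$\max\{V(z),\limsup_rV^r\}\le\liminf_{\delta\to0}V_\delta(z)\le\limsup_{\delta\to0}V_\delta(z)\le\min\{V(z),\liminf_rV^r\}.$$

All these numbers are therefore equal. A diagonal choice gives $\delta_r$. □

For maximum pressure policies we replace the EAA condition by a property of the potential.

DEFINITION 3. A potential $f$ is *compatible* if there is $c>0$ with the following property. For each $q\ge0$, some allocation $a$ draws on no buffer $i\ge1$ with $q_i=0$ and satisfies

$$\nabla f(q)\cdot Ra\ge c\,\Phi(\nabla f(q)).$$

The EAA condition says that $\sum_i\alpha_iw_i^2$ is compatible with $c=1$. We shall see that every network has compatible potentials.

THEOREM 4 (Heavy traffic limits). *Suppose that $\mathcal X=\{x^*\}$, and use the maximum pressure policies of a compatible potential $f$. These policies are efficient, and for all large $r$,*

$$\|\hat Z^r\|_t\le C(1+\|X^r\|_t),\qquad t\ge0.\tag{5.3}$$

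*There are $t_r\to0$ such that $(X^r,\hat Z^r(\cdot\vee t_r))$ is $C$-tight. In each limit $(X,Z)$, the process $X$ is a Brownian motion with generator $L$ for a filtration to which $Z$ is adapted. With $U=Z-z-X$, the following hold.*

(a) *$U(0)\in\mathcal C$ and $f(Z(0))\le f(z)$.*

(b) *$Z(t)\ge0$ and $\Phi(\nabla f(Z(t)))=0$ for all $t$.*

(c) *For $s<t$, the increment $U(t)-U(s)$ is a nonnegative combination of those vectors $-Ra$, $a\in\mathcal E$, for which $\nabla f(Z)\cdot Ra$ vanishes somewhere in $[s,t]$.*

Part (b) is state space collapse. Parts (b) and (c) describe an extended Skorohod problem in the sense of Ramanan (2006). We do not need uniqueness of its solution.

PROPOSITION 3. *Under the hypotheses of Theorem 2, for every $\varepsilon>0$ there is a nonnegative, compatible potential $f$ of class $C^2$ such that $f(z)\le V(z)+\varepsilon$ and*

$$h(q)+Lf(q)-\gamma f(q)\le\varepsilon\qquad\text{whenever }q\ge0\text{ and }\Phi(\nabla f(q))=0.\tag{5.4}$$

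PROOF OF THEOREM 2. Take $f$ from Proposition 3. Pass to a subsequence that realizes $\limsup_rH^r(\pi_f^r)$ and has a limit $(X,Z)$ as in Theorem 4. By (5.3) and Lemma 2(a), the costs converge to the cost of $Z$.

For $s<t$, convexity gives

$$f(Z(t))\le f\big(Z(s)+X(t)-X(s)\big)+\nabla f(Z(t))\cdot(U(t)-U(s)).\tag{5.5}$$

Expand $U(t)-U(s)$ as in Theorem 4(c). Reversible allocations contribute nothing to the last term, by Theorem 4(b). Each irreversible allocation in the expansion satisfies $|\nabla f(Z(t))\cdot Ra|\le C\operatorname{Osc}(Z,[s,t])$. By Lemma 1(b), the coefficients of these allocations sum to at most $y^\circ\cdot(U(t)-U(s))$. The last term in (5.5) is thus at most

$$C\operatorname{Osc}(Z,[s,t])\;y^\circ\cdot(U(t)-U(s)).$$

Sum (5.5) over a partition of an interval and let the mesh tend to zero. These terms vanish in the limit, because $Z$ is continuous and $y^\circ\cdot U$ is nondecreasing. Taylor expansion of the other terms, as in the proof of Itô's formula, shows that

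$$f(Z(t))-\int_0^tLf(Z(s))\,ds-\int_0^t\nabla f(Z(s))\cdot dM(s)$$

is nonincreasing, where $M(t)=X(t)-b(x^*)t$. The stochastic integral is a martingale by (5.3).

Discount, take expectations, and use $f\ge0$ and Theorem 4(a). This gives

$$\mathbb E\int_0^\infty e^{-\gamma t}(\gamma f-Lf)(Z(t))\,dt\le f(z).$$

By (5.4) and Theorem 4(b), the cost of $Z$ is at most $V(z)+\varepsilon+\varepsilon/\gamma$. Since $\varepsilon$ is arbitrary, the first assertion follows. Theorem 1 and a diagonal choice give the second. □

**6. The lower bound.** Constants in this section do not depend on $\delta$.

LEMMA 3. *Equation (5.2) has a nonnegative solution such that $V_\delta\le Ch$ on the orthant, $\sqrt{V_\delta}$ is $C$-Lipschitz, and*

$$V_\delta(w)\le V_\delta(w+v),\qquad v\in\mathcal C.\tag{6.1}$$

*There is a Borel choice $(q(w),x(w))$ of minimizer.*

PROOF. Let $V_{\delta,n}$ be the increasing sequence obtained by iterating (5.2) from zero. Each iterate satisfies (6.1), because $w+v+\mathcal C\subset w+\mathcal C$.

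Fix $w\ge0$ and $x\in\mathcal X$, and let $Y_k$ be a random walk from zero with steps distributed as $G_x$. The states $w+Y_k+d\max_{l\le k}|Y_l|$ are admissible successive choices of $q$. The expected value of $h$ at the $k$th state is at most $2h(w)+C(1+k\delta)^2$. Hence $V_{\delta,n}(w)\le Ch(w)$. For general $w$, we have $V_{\delta,n}(w)\le V_{\delta,n}(w+|w|d)$.

If $v\ge0$ and $(q,x)$ is admissible for $w$, then $(q+v,x)$ is admissible for $w+v$. Minkowski's inequality gives, by induction,

$$\sqrt{V_{\delta,n}(w+v)}\le\sqrt{V_{\delta,n}(w)}+\Lambda_n|v|,\qquad \Lambda_0=0,\quad\Lambda_{n+1}^2=\delta\Lambda^2+e^{-\gamma\delta}\Lambda_n^2.$$

The $\Lambda_n$ are bounded uniformly in $n$ and $\delta$. For arbitrary $v$, use (6.1) to replace $v$ by $v+|v|d\ge0$. This proves the Lipschitz bound.

The limit $V_\delta$ inherits these properties and is at most the right side of (5.2). For fixed $w$, the minimizers of the iterates are bounded, because $h$ tends to infinity. A limit point $(q,x)$ satisfies $V_\delta(w)\ge\delta h(q)+e^{-\gamma\delta}\mathbb EV_{\delta,m}(q+G_x)$ for every $m$. Letting $m\to\infty$ proves (5.2). The minimizers form compact sets with a closed graph, and the lexicographically smallest one is a Borel choice. □

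LEMMA 4. *Let $0\le s<\delta$ and $t_k=s+k\delta$, and write $\Delta_k$ for the increment over $[t_k,t_{k+1}]$. Let $(X,\bar T)$ be a Brownian pair with $R\Delta_k\bar T=0$ for all $k$. Let $Z_k\ge0$ be $\mathcal F_{t_k}$-measurable, with*

$$Z_0-z-X(s)\in\mathcal C,\qquad Z_{k+1}-Z_k-\Delta_kX\in\mathcal C.$$

*Then*

$$V_\delta(z)\le(1+C\delta^{1/6})\sum_{k\ge0}\delta e^{-\gamma k\delta}\,\mathbb Eh(Z_k)+C\delta^{1/6}h(z).\tag{6.2}$$

PROOF. We may assume that the sum is finite. Put $\eta=\delta^{1/6}$ and $g(w)=\int V_\delta(w+\eta v)\rho(v)\,dv$, where $\rho$ is a smooth probability density supported in $[0,1]^{\mathbf I}$. Then $g$ satisfies (6.1). For $q\ge0$ and $x\in\mathcal X$, averaging (5.2) gives

$$g(q)\le(1+C\eta)\delta h(q)+e^{-\gamma\delta}\,\mathbb Eg(q+G_x).\tag{6.3}$$

By Lemma 3,

$$|D^mg(q+v)|\le C\eta^{1-m}\big(\sqrt{h(q)}+|v|\big),\qquad q\ge0,\ v\in\mathbb R^{\mathbf I},\ m=1,2,3.$$

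The vector $x=\mathbb E[\Delta_k\bar T/\delta\mid\mathcal F_{t_k}]$ belongs to $\mathcal X$. Given $\mathcal F_{t_k}$, the increment $\Delta_kX$ has the same mean as $G_x$. Their second moments differ by $O(\delta^{3/2})$. Both have fourth moments $O(\delta^2)$, by the Burkholder–Davis–Gundy inequality.

Taylor's formula now shows that the conditional means of $g(Z_k+\Delta_kX)$ and $g(Z_k+G_x)$ differ by at most $C\eta^{-2}\delta^{3/2}h(Z_k)=C\eta\delta h(Z_k)$. Also $g(Z_k+\Delta_kX)\le g(Z_{k+1})$. Thus (6.3) yields

$$\mathbb Eg(Z_k)\le(1+C\eta)\delta\,\mathbb Eh(Z_k)+e^{-\gamma\delta}\,\mathbb Eg(Z_{k+1}).$$

Iterate this inequality. The terminal term tends to zero, because $g\le Ch$ on the orthant. Finally, $\mathbb Eg(Z_0)\ge\mathbb Eg(z+X(s))\ge V_\delta(z)-C\eta h(z)$ by Lemma 3. □

PROOF OF PROPOSITION 1. For any nonnegative process $Z$,

$$\mathbb E\int_0^\infty e^{-\gamma t}h(Z(t))\,dt=\frac1\delta\int_0^\delta e^{-\gamma s}\sum_{k\ge0}\delta e^{-\gamma k\delta}\,\mathbb Eh(Z(s+k\delta))\,ds.\tag{6.4}$$

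For a Brownian control, Lemma 4 applies for every $s$. This gives the bound by $V(z)$.

Now take any sequence of network policies and fix $s$. Suppose that the sum in (6.4), with $Z=\hat Z^r$, has finite lower limit, and pass to a subsequence that attains it. Each sequence $\hat Z^r(t_k)$ is tight, because $h$ tends to infinity. Hence

$$R\Delta_k\bar T^r=(\Delta_kX^r-\Delta_k\hat Z^r)/r\to0\quad\text{in probability}.$$

By Lemma 2(b) and the closedness of $\mathcal C$, any joint weak limit satisfies the hypotheses of Lemma 4. By Fatou's lemma, (6.2) holds with the lower limit of the network sums on its right side. This is also true if the lower limit is infinite. Apply Fatou's lemma to the integral over $s$ in (6.4), and let $\delta\to0$. □

**7. Review policies.** Fix $\delta$, and call $[k\delta,(k+1)\delta)$ period $k$. In the $r$th network, the controller sets $w_0=z^r$ and computes

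$$q_k=q(w_k),\qquad x_k=x(w_k),\qquad w_{k+1}=q_k+X^r((k+1)\delta)-X^r(k\delta).\tag{7.1}$$

Let $\nu$ be the first $k$ with $|q_k-w_k|>r^{1/8}$. The policy $\pi_\delta^r$ consists of a plan and an override.

*Plan.* Use $x_k$ in period $k$, with one exception. If $k<\nu$, then during the first $r^{-1/2}$ time units of the period use an allocation $a$ with $-Ra=r^{-1/2}(q_k-w_k)$. We call this interval a transfer. For large $r$, the allocation exists by Lemma 1(a).

*Override.* Whenever some buffer holds fewer than $\mathbf J$ jobs, use $a^i$ instead, where $i$ is the first such buffer.

Every allocation used is feasible, by Lemma 1(c).

PROOF OF PROPOSITION 2. Constants that depend on $\delta$ are written $C_\delta$. By (5.2), both $\delta h(q_k)$ and $V_\delta(q_k)$ are at most $V_\delta(w_k)$. Lemma 3 therefore gives

$$\sqrt{\delta h(q_k)}\le\sqrt{V_\delta(w_k)}\le C+Ck\|X^r\|_{k\delta}.\tag{7.2}$$

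Thus each $h(q_k)$ is uniformly integrable in $r$, with mean bounded by a polynomial in $k$. Moreover, $(w_k,q_k)$ is tight, so $\mathbb P(\nu\le k)\to0$.

*Step 1: the effect of the override.* Let $Z^\circ$ be $z^r+X^r$ plus the planned displacement. In period $k<\nu$, it is a convex combination of $w_k$ and $q_k$, plus $X^r(t)-X^r(k\delta)$. After the transfer, the combination equals $q_k$. For $t\ge\nu\delta$, the vector $Z^\circ(t)$ is within $2\|X^r\|_t$ of $q_{\nu-1}$, where $q_{-1}=z^r$. Consequently,

$$Z^\circ(s)\ge-2\beta(t)\mathbf 1\quad\text{for }s\le t,\qquad\text{where }\beta(t)=\omega_\delta(X^r,t)+\|X^r\|_t1_{\{t\ge\nu\delta\}}.$$

Let $Y_i(t)$ be $r$ times the time spent in override $i$ up to $t$. Every planned allocation has $|Ra|\le r^{-3/8}$, so

$$\Big|\hat Z^r-Z^\circ-\sum_id^iY_i\Big|\le r^{-3/8}\sum_iY_i.$$

The continuous process $Y_i$ increases only when $\hat Z_i^r<\mathbf J/r$, and all the vectors $d^l$ are nonnegative. Hence

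$$d_i^iY_i(t)\le\mathbf J/r+2\beta(t)+r^{-3/8}\sum_lY_l(t).$$

Summing over $i$ gives, for large $r$,

$$\sum_iY_i(t)+|\hat Z^r(t)-Z^\circ(t)|\le C(r^{-1}+\beta(t)).\tag{7.3}$$

*Step 2: the cost of the targets.* By (7.3), the time spent in override during period $k$ tends to zero in probability. So the increment of $\bar T^r$ over that period differs from $\delta x_k$ by a term that tends to zero.

Take any joint weak limit of $(X^r,\bar T^r)$ and the variables in (7.1), and keep the same letters. By Lemma 2(b), the martingale $M=X-b(\bar T)$ accumulates quadratic covariation $\delta\Gamma(x_k)$ in period $k$. This matrix is known at time $k\delta$. The martingales $\exp(\mathrm i\,p\cdot M+\frac12p'\Gamma(\bar T)p)$ then show that, given $\mathcal F_{k\delta}$, the increment of $X$ is distributed as $G_{x_k}$.

By continuity, $(q_k,x_k)$ remains a minimizer for $w_k$ in the limit. Therefore

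$$\mathbb EV_\delta(w_k)=\delta\,\mathbb Eh(q_k)+e^{-\gamma\delta}\,\mathbb EV_\delta(w_{k+1}).$$

Summing, and using (7.2) to return to the networks, we obtain

$$\limsup_r\sum_{k\ge0}\delta e^{-\gamma k\delta}\,\mathbb Eh(q_k)\le V_\delta(z).\tag{7.4}$$

*Step 3: the actual cost.* For $t$ in period $k$, (7.2) and (7.3) give

$$\begin{aligned}\sqrt{h(\hat Z^r(t))}\le{}&\sqrt{h(q_k)}+C\big(r^{-1}+\omega_\delta(X^r,t)\big)+Cr^{1/8}1_{\{t-k\delta<r^{-1/2}\}}\\&+C_\delta(1+t)(1+\|X^r\|_t)1_{\{k\ge\nu\}}.\end{aligned}$$

The transfer term has $\|\cdot\|_*$-norm at most $C_\delta r^{-1/8}$. The norm of the last term tends to zero by Lemma 2(a). Hence (7.4) implies

$$\limsup_r\sqrt{H^r(\pi_\delta^r)}\le\sqrt{V_\delta(z)}+C\epsilon_0(\delta).$$

*Step 4: the Brownian control.* Run (7.1) from $w_0=z$, with a process $X$ that evolves in period $k$ as a Brownian motion with drift $b(x_k)$ and covariance $\Gamma(x_k)$. In that period, set

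$$Z_\delta(t)=q_k+X(t)-X(k\delta)+\omega_\delta(X,t)\,d.$$

This is a Brownian control, with $U(t)=\sum_{l\le k}(q_l-w_l)+\omega_\delta(X,t)d$. The sum in (7.4) is at most $V_\delta(z)$ by (5.2). So the square root of the cost is again at most $\sqrt{V_\delta(z)}+C\epsilon_0(\delta)$.

If $h$ is convex, then $|q|\le Ch(q)$, since $h$ tends to infinity. Now (7.2) gives $\|Z_\delta\|_t\le C_\delta(1+t)^2(1+\|X\|_t)^2$, which proves the last assertion. □

**8. State space collapse and the heavy traffic limit theorem.** Fix a compatible potential $f$ and use its maximum pressure policies. Constants may depend on $f$. The function $\varphi(w)=\Phi(\nabla f(w))$ is nonnegative and Lipschitz. We first show that

$$c\,\varphi(\hat Z^r(t))-\frac Cr(1+|\hat Z^r(t)|)\le\nabla f(\hat Z^r(t))\cdot Ra^r(t)\le\varphi(\hat Z^r(t)).\tag{8.1}$$

The upper bound is immediate. For the lower bound, let $q$ be $\hat Z^r(t)$ with its coordinates below $\mathbf J/r$ replaced by zero. The allocation supplied for $q$ by Definition 3 is a convex combination of feasible extreme allocations. Its pressure is therefore at most that of $a^r(t)$. The bound follows from $|q-\hat Z^r(t)|\le C/r$ and $|R^r-R|\le C/r$.

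For a function $g$ that is bounded below, write

$$\mathcal Mg(w)=\inf_{v\in\mathcal C}g(w+v).$$

This operation preserves convexity, and $\mathcal Mg$ is nondecreasing in the directions of $\mathcal C$.

LEMMA 5. *There are constants $c_0,C_0>0$ with the following property. Let $\bar X$ be a $c_0r$-Lipschitz path on $[0,\tau]$ with $\bar X(0)=0$, and put $\epsilon=\|X^r-\bar X\|_\tau+(1+\|\hat Z^r\|_\tau)/r$. Then, for $t\le\tau$,*

$$\varphi(\hat Z^r(t))+|\nabla f(\hat Z^r(t))\cdot Ra^r(t)|\le C\epsilon+C1_{\{t<C_0/r\}}.\tag{8.2}$$

PROOF. Put $\Delta=f-\mathcal Mf$. Given $w$, let $v\in\mathcal C$ attain $\mathcal Mf(w)$. Optimality gives $\varphi(w+v)=0$ and $\nabla f(w+v)\cdot v=0$. Strong convexity, Lemma 1(a) and the Lipschitz property of $\varphi$ yield

$$c|v|^2\le\Delta(w)\le-\nabla f(w)\cdot v\le C|v|\varphi(w),\qquad\varphi(w)\le C|v|.$$

Thus $|v|$, $\sqrt{\Delta(w)}$ and $\varphi(w)$ are comparable. The convex function $\mathcal Mf$ is touched from above at $w$ by $f(\cdot+v)$. It is therefore differentiable, with gradient $\nabla f(w+v)$. Hence $|\nabla\Delta|\le C\sqrt\Delta$.

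The path $\bar Z=z^r+\bar X+U^r$ is Lipschitz and lies within $\epsilon$ of $\hat Z^r$. By (8.1) and the monotonicity of $\mathcal Mf$, almost everywhere,

$$\frac d{dt}\Delta(\bar Z)\le Cc_0r\sqrt{\Delta(\bar Z)}-r\nabla f(\bar Z)\cdot Ra^r\le-r\big(c_1\sqrt{\Delta(\bar Z)}-C\epsilon\big)$$

for some $c_1>0$, provided that $c_0$ is small. So $\sqrt{\Delta(\bar Z)}$ decreases at rate at least $c_1r/4$ whenever it exceeds $2C\epsilon/c_1$. Its initial value is bounded in $r$. This proves the bound on $\varphi$, and (8.1) gives the other bound. □

LEMMA 6 (Oscillation inequality). *If $|\nabla f(\hat Z^r)\cdot Ra^r|\le\epsilon$ throughout $[s,t]$, then*

$$\operatorname{Osc}(\hat Z^r,[s,t])\le C\big(\operatorname{Osc}(X^r,[s,t])+\epsilon\big).$$

PROOF. Write $Z,X,U$ for $\hat Z^r,X^r,U^r$, and put $\omega=\operatorname{Osc}(X,[s,t])+\epsilon$. Say that an allocation is *used* in an interval if it is employed there for a positive amount of time. We prove by induction on $m$ that $|U(s_2)-U(s_1)|\le C_m\omega$ whenever at most $m$ allocations are used in $[s_1,s_2]\subset[s,t]$. The case $m=0$ is trivial, and the case $m=|\mathcal E|$ proves the lemma.

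Let $\mathcal S$ be the set of allocations used in $[s_1,s_2]$, and let $a\in\mathcal S$. Let $[s_1,\tau]$ be the longest initial interval in which $a$ is not used. By induction, $|U(\tau)-U(s_1)|\le C_{m-1}\omega$. The allocation $a$ is employed at times arbitrarily close to $\tau$, and $U$ is continuous. Since $\nabla f$ is Lipschitz, it follows that $|\nabla f(Z(s_1))\cdot Ra|\le C\omega$. The same argument from the right endpoint gives this bound at $s_2$.

Put $p=\nabla f(Z(s_2))-\nabla f(Z(s_1))$. Then $|p\cdot v|\le C\omega|v|$ for every $v$ in the span of $\{Ra:a\in\mathcal S\}$. The constant is uniform because there are finitely many sets $\mathcal S$. This span contains $U(s_2)-U(s_1)$. With $\zeta=Z(s_2)-Z(s_1)$, strong convexity gives

$$c|\zeta|^2\le p\cdot\zeta=p\cdot(X(s_2)-X(s_1))+p\cdot(U(s_2)-U(s_1))\le C\omega(|\zeta|+\omega).$$

Hence $|\zeta|\le C\omega$, which completes the induction. □

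PROOF OF THEOREM 4. Apply Lemma 5 with $\bar X=0$, and then Lemma 6 on $[0,t]$. This gives

$$\|\hat Z^r\|_t\le C\big(1+\|X^r\|_t+\|\hat Z^r\|_t/r\big),$$

and (5.3) follows for large $r$. In particular, $R\bar T^r=-U^r/r\to0$. Every limit of $\bar T^r$ is therefore $x^*t$, so the policies are efficient.

Next let $\bar X$ be the linear interpolation of $X^r$ on the grid of mesh $1/r$, and fix $\tau$. By $C$-tightness, $\bar X$ is $c_0r$-Lipschitz on $[0,\tau]$ with probability tending to one. The corresponding $\epsilon$ tends to zero in probability. With $t_r=C_0/r$, the left side of (8.2) therefore tends to zero in probability, uniformly on $[t_r,\tau]$.

Lemma 6 and (5.3) now give the asserted $C$-tightness, and every limit satisfies (b). Lemma 2(b), applied to the values of $\hat Z^r$ at positive rational times, gives the assertion about the filtration.

For (c), use a representation in which all these convergences are almost sure. If $\nabla f(Z)\cdot Ra$ has no zero in $[s,t]$, it is bounded away from zero there. By (8.2), the allocation $a$ is then not used in $[s\vee t_r,t]$ for large $r$. Since a finitely generated cone is closed, (c) follows.

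Finally, (8.1) shows that, almost everywhere on $[0,t_r]$,

$$\frac d{dt}f(z^r+U^r(t))\le Cr\|X^r\|_{t_r}+C(1+\|\hat Z^r\|_{t_r}).$$

The integral of the right side over $[0,t_r]$ tends to zero in probability. Together with $U^r(t_r)\in\mathcal C$, this gives (a). □

**9. Construction of the potentials.** In this section $h$ is convex. We need a regularization of $h$ and a barrier. Define $\psi$ by $\psi(0)=\psi'(0)=0$ and $\psi''(s)=2\min(s^+,1)$. For $\kappa,\theta\in(0,1]$ and $w\in\mathbb R^{\mathbf I}$, put

$$h_\kappa(w)=(1+\Lambda^2\kappa)\min_{q\ge0}\Big\{h(q)+\frac{|w-q|^2}\kappa\Big\}+\kappa|w|^2,$$

$$B_\theta(w)=\theta^{1/2}\sum_i\psi\Big(1+\mathbf 1\cdot w-\frac{w_i}\theta\Big).$$

The barrier $B_\theta$ is convex and $C^2$, with bounded Hessian. It vanishes on the set

$$Q_\theta=\{w:w_i\ge\theta(1+\mathbf 1\cdot w)\text{ for all }i\}.$$

LEMMA 7. (a) *The function $h_\kappa$ is a potential. On the orthant, with $C$ independent of $\kappa$ and $\theta$,*

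$$h\le h_\kappa\le h+C\kappa(1+|w|^2),\qquad|\nabla h_\kappa|\le C(1+|w|),\qquad0\le B_\theta\le C\theta^{1/2}(1+|w|^2).$$

(b) *For each $K$ there is $\theta_0>0$ such that the following holds. If $g$ is a potential with $|\nabla g|\le K(1+|w|)$ on the orthant and $\theta\le\theta_0$, then $g+B_\theta$ is a compatible potential.*

PROOF. (a) The minimum in the definition of $h_\kappa$ is a Moreau envelope. It is convex and has the Lipschitz gradient $2(w-q)/\kappa$, where $q$ is the minimizer. For $w\ge0$, the Cauchy–Schwarz inequality gives

$$h(w)\le\big(\sqrt{h(q)}+\Lambda|w-q|\big)^2\le(1+\Lambda^2\kappa)\big(h(q)+|w-q|^2/\kappa\big).$$

Also $|w-q|^2/\kappa\le h(w)-h(q)\le2\Lambda\sqrt{h(w)}\,|w-q|$, which bounds the gradient. The two upper bounds follow by taking $q=w$, and from the facts that $\psi$ is nondecreasing and $\psi(s)\le s^2$.

(b) In the open orthant, any maximizing allocation satisfies Definition 3. Let $w$ be a boundary point, let $k$ be the first index with $w_k=0$, and put $s=1+\mathbf 1\cdot w$. We have $d^k\ge0$, the function $\psi'$ is nondecreasing, and $\psi'(s)\ge s$. For small $\theta$, therefore,

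$$d^k\cdot\nabla B_\theta(w)\le\theta^{1/2}\psi'(s)\big(\mathbf I\,(\mathbf 1\cdot d^k)-d_k^k/\theta\big)\le-c\theta^{-1/2}(1+|w|).$$

For small enough $\theta_0$, this gives $\nabla(g+B_\theta)(w)\cdot Ra^k\ge1+|w|$. The allocation $a^k$ draws on no empty buffer, and $\Phi(\nabla(g+B_\theta))$ grows at most linearly. Compatibility follows. □

PROOF OF PROPOSITION 3. It suffices to prove the result with a fixed multiple of $\varepsilon$ in place of $\varepsilon$. The proof of Theorem 1 showed that $V_\delta(z)\to V(z)$. By Proposition 2 and Lemma 7(a), we can therefore fix a Brownian control $Z^*=z+X+U^*$, and then $\kappa$, such that

$$\mathbb E\int_0^\infty e^{-\gamma t}h_\kappa(Z^*(t))\,dt\le V(z)+\varepsilon,\qquad\mathbb E\int_0^\infty e^{-\gamma t}\|Z^*\|_t^2\,dt<\infty.\tag{9.1}$$

*Step 1: interventions at Poisson times.* For $\lambda>0$ and small $\theta$, define $F_0=0$ and

$$F_{n+1}(w)=\mathbb E\int_0^\infty e^{-(\gamma+\lambda)t}\big[h_\kappa+\lambda\mathcal M(B_\theta+F_n)\big](w+X(t))\,dt.\tag{9.2}$$

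These functions are convex and increase to a limit $F$.

Let $U$ be adapted, with initial value and increments in $\mathcal C$, and suppose that $w+X+U$ stays in $Q_\theta$. Let $\tau_1<\tau_2<\cdots$ be the points of an independent Poisson process of rate $\lambda$. Put $U_\lambda=0$ before $\tau_1$ and $U_\lambda=U(\tau_k)$ on $[\tau_k,\tau_{k+1})$. Then

$$F(w)\le\mathbb E\int_0^\infty e^{-\gamma t}h_\kappa(w+X(t)+U_\lambda(t))\,dt.\tag{9.3}$$

To see this, rewrite (9.2) as

$$F_{n+1}(w)=\mathbb E\Big[\int_0^{\tau_1}e^{-\gamma t}h_\kappa(w+X(t))\,dt+e^{-\gamma\tau_1}\mathcal M(B_\theta+F_n)(w+X(\tau_1))\Big].$$

At each $\tau_k$, the process $w+X+U_\lambda$ jumps by an element of $\mathcal C$ to a point where $B_\theta=0$. So $\mathcal M(B_\theta+F_n)$ before the jump is at most $F_n$ after it. Iteration bounds $F_n(w)$ by the expected cost up to $\tau_n$, which proves (9.3).

If $\theta\,\mathbf 1\cdot d\le1/2$, then

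$$w+sd\in Q_\theta\qquad\text{whenever }s\ge2|w^-|+2\theta(1+\sqrt{\mathbf I}\,|w|).$$

We use this to make two choices of $U$. First take $U(t)=C(1+|w|+\|X\|_t)d$. Then (9.3) gives $0\le F(w)\le C(1+|w|^2)$, uniformly in $\theta$ and $\lambda$. By convexity, the subgradients of $F$ satisfy

$$|\nabla F(w)|\le K(1+|w|),\tag{9.4}$$

with $K$ independent of $\theta$ and $\lambda$.

Next take $w=z$ and $U(t)=U^*(t)+2\theta(1+\sqrt{\mathbf I}\,\|Z^*\|_t)d$. As $\lambda\to\infty$, we have $U_\lambda(t)\to U(t)$ in probability for almost every $t$. Dominated convergence and (9.1) give

$$\limsup_{\theta\to0}\ \limsup_{\lambda\to\infty}F(z)\le V(z)+\varepsilon.\tag{9.5}$$

*Step 2: regularity.* Let $\ell(g)$ be the least constant such that $g(w+v)+g(w-v)-2g(w)\le\ell(g)|v|^2$ for all $w$ and $v$. Using the same displacement at the three points shows that $\ell(\mathcal Mg)\le\ell(g)$. Hence

$$\ell(F_{n+1})\le\frac{\ell(h_\kappa)+\lambda\ell(B_\theta)+\lambda\ell(F_n)}{\gamma+\lambda},$$

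and $\ell(F)<\infty$. Thus the convex functions $F$ and $\mathcal M(B_\theta+F)$ have Lipschitz gradients.

The function $F_1$ tends to infinity at infinity. The compactness argument in Lemma 3 therefore gives $\mathcal M(B_\theta+F_n)\uparrow\mathcal M(B_\theta+F)$. So $F$ is a fixed point of (9.2). It is strongly convex, because $h_\kappa$ is.

Let $\rho_\eta$ be a smooth symmetric probability density supported in the ball of radius $\eta\le1$, and put $\bar F=\rho_\eta*F$. Then $F\le\bar F\le F+\ell(F)\eta^2$. Convolve the fixed point equation with $\rho_\eta$. Itô's formula and Jensen's inequality give

$$(\gamma+\lambda-L)\bar F=\rho_\eta*\big[h_\kappa+\lambda\mathcal M(B_\theta+F)\big]\ge h_\kappa+\lambda\mathcal M(B_\theta+F).\tag{9.6}$$

*Step 3: the choice of parameters.* Set $f=\bar F+B_\theta$. By (9.4), (9.5) and Lemma 7, we can fix $\theta$ so that $f$ is compatible for all $\lambda$ and $\eta$, and so that $F(z)+B_\theta(z)\le V(z)+2\varepsilon$ for all large $\lambda$.

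For large $\lambda$ we also have

$$LB_\theta\le\varepsilon+\lambda B_\theta.\tag{9.7}$$

Indeed, $L$ applied to a summand of $B_\theta$ is bounded by a constant times $\psi'+\psi''$. This function vanishes on $(-\infty,0]$ and is continuous at zero. On any half-line $[s,\infty)$ with $s>0$, it is bounded by a multiple of $\psi$.

Fix such a $\lambda$, and then choose $\eta$ with $(1+\lambda)\ell(F)\eta^2\le\varepsilon$. Then $f(z)\le V(z)+3\varepsilon$. By (9.6) and (9.7), on the orthant,

$$h+Lf-\gamma f\le\varepsilon+\lambda\big(f-\mathcal M(B_\theta+F)\big)\le2\varepsilon+\lambda(f-\mathcal Mf).$$

If $\Phi(\nabla f(q))=0$, convexity gives $\mathcal Mf(q)=f(q)$. This proves (5.4). □

**10. Complete resource pooling.** In this section we prove Theorem 3. The function $h^*$ is finite and convex, and $h^*(s)>h^*(0)$ for $s>0$. It is therefore continuous and strictly increasing. Let $\Psi(x)(t)=\sup_{s\le t}(x(t)-x(s))$ be the reflection map.

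Under any policy, $y\cdot U^r$ is nondecreasing and $y\cdot\hat Z^r\ge0$. Hence

$$y\cdot\hat Z^r\ge\Psi(y\cdot X^r),\qquad h(\hat Z^r)\ge h^*(y\cdot\hat Z^r).\tag{10.1}$$

For an efficient sequence, Lemma 2 gives $\Psi(y\cdot X^r)\Rightarrow W^*$. This proves the lower bounds.

Now put

$$f_\theta=h_\theta+B_\theta.$$

This function involves no network data, and it is compatible for small $\theta$ by Lemma 7. Let $(X,Z)$ be a limit in Theorem 4, and put $W=y\cdot Z$.

By (4.1) and Theorem 4(b), $\nabla f_\theta(Z(t))$ is a nonnegative multiple of $y$. Thus $Z(t)$ minimizes $f_\theta$ on the hyperplane $\{w:y\cdot w=W(t)\}$. Compare $Z(t)$ with a point $q$ that attains $h^*(W(t))$. Lemma 7(a) and the bound $|q|\le Ch(q)$ give

$$h(Z(t))\le h^*(W(t))+C\theta^{1/2}\big(1+h^*(W(t))^2\big).\tag{10.2}$$

Let $s$ be the last time in $[0,t]$ at which $\nabla f_\theta(Z)=0$, or let $s=0$ if there is none. In either case, using Theorem 4(a) in the second,

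$$h(Z(s))\le f_\theta(Z(s))\le f_\theta(0)\le h(0)+C\theta^{1/2}.$$

Hence $W(s)\le\eta_\theta$, for constants $\eta_\theta$ that tend to zero with $\theta$. On $(s,t]$ the gradient is a positive multiple of $y$. By Theorem 4(c) and continuity, $y\cdot U$ is constant on $[s,t]$. Therefore

$$W(t)\le\eta_\theta+\Psi(y\cdot X)(t).\tag{10.3}$$

By (10.2) and (10.3), both gaps in (10.1) tend to zero in probability, uniformly on compact subsets of $(0,\infty)$, as $r\to\infty$ and then $\theta\to0$. By Theorem 4, so does $\bar T^r(t)-x^*t$. A diagonal choice of $\theta_r$ gives an efficient sequence along which both gaps vanish. The asserted convergence follows.

Finally, under the EAA condition the quadratic function $h$ is itself a compatible potential. The same argument then applies with no error terms. □

## APPENDIX: PROOFS OF LEMMAS 1 AND 2

PROOF OF LEMMA 1. (a) By Carathéodory's theorem, each $v\in\mathcal C$ is a nonnegative combination of linearly independent vectors $-Ra$ with $a\in\mathcal E$. There are finitely many such families, so the coefficients sum to at most $C|v|$. If this sum is at most one, give the remaining weight to a fixed nominal plan. Taking the first suitable family makes the choice measurable.

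(b) If $a$ is irreversible, separate $Ra$ from the closed cone $\mathcal C$. This gives $y_a$ with $\Phi(y_a)=0$ and $y_a\cdot Ra=-1$. Let $y^\circ$ be the sum of these vectors.

(c) Let $\tilde a^k$ be the allocation given for buffer $k$ by Assumption 2. Then $-(R\tilde a^k)_i\ge0$ for $i\ge k$, with strict inequality for $i=k$. Put $a^1=\tilde a^1$. Inductively, put $a^k=(1-\epsilon)a^{k-1}+\epsilon\tilde a^k$, with $\epsilon>0$ so small that the first $k-1$ coordinates of $-Ra^k$ remain positive. □

PROOF OF LEMMA 2. We use the usual martingale decomposition of a renewal process, as in Daley and Miyazawa (2019). The vectors $\tilde\xi_j(\ell)=\xi_j(\ell)-m_ju_j(\ell+1)$ are i.i.d. in $\ell$, with mean zero and covariance $\Sigma_j$. Put

$$n_j^r(t)=S_j(\mu_j^rr^2t),\qquad M_j^r(t)=\frac1r\sum_{\ell\le n_j^r(t)}\tilde\xi_j(\ell),\qquad M^r(t)=\sum_jM_j^r(\bar T_j^r(t)).$$

From (2.1) and (5.1),

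$$X^r=M^r-r(R^r-R)\bar T^r+E^r,\qquad\|E^r\|_t\le\frac Cr\sum_j\ \max_{\ell\le n_j^r(t)+1}u_j(\ell).\tag{A.1}$$

(a) We use the standard renewal bounds $\mathbb ES_j(s)^m\le C(1+s)^m$ for $m=1,2$. For every $\epsilon>0$, Wald's identity gives

$$\mathbb E\|E^r\|_t^2\le C\epsilon+C(1+t)\sum_j\mathbb E\big[u_j(1)^2;\ u_j(1)^2>\epsilon r^2\big].$$

Hence $\mathbb E\|E^r\|_t^2$ is at most $C(1+t)$ and tends to zero.

The processes $M_j^r$ do not depend on the policy. They converge to Brownian motions, by Donsker's theorem and the renewal law of large numbers. The index $n_j^r(t)$ is a stopping time for the filtration generated by $u_j(1)$ and the pairs $(\xi_j(\ell),u_j(\ell+1))$. Doob's inequality gives $\mathbb E\|M_j^r\|_t^2\le C(1+t)$.

For uniform integrability, split $\tilde\xi_j(\ell)$ into a bounded centered part and a centered part with second moment at most $\epsilon$. By Burkholder's inequality, the supremum of the first scaled sum is bounded in $L^4$, uniformly in $r$. By Doob's inequality, that of the second has second moment at most $C\epsilon(1+t)$. Thus $\|M_j^r\|_t^2$ is uniformly integrable.

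Each $\bar T_j^r$ is $1$-Lipschitz, so

$$\omega_\delta(X^r,t)\le\sum_j\omega_\delta(M_j^r,t)+C\delta+2\|E^r\|_t.$$

All the assertions about $X^r$ follow. In a Brownian pair, the drift is bounded, and each martingale coordinate is a Brownian motion run with a $C$-Lipschitz clock. This gives the last assertion.

(b) Number the completions in order of time, breaking ties by activity index. Let $\mathcal G_0$ be generated by the randomization and the variables $u_j(1)$. If the $n$th completion is the $\ell$th of activity $j$, obtain $\mathcal G_n$ by adding its routing variables and $u_j(\ell+1)$ to $\mathcal G_{n-1}$.

By induction, the time and the activity of completion $n+1$ are $\mathcal G_n$-measurable. The variables revealed at that completion have not been revealed before, so they have their original law given $\mathcal G_n$. The total number of completions by a fixed time is an integrable stopping time for $(\mathcal G_n)$. By optional sampling,

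$$M^r(t)\qquad\text{and}\qquad M^r(t)M^r(t)'-r^{-2}\sum_jn_j^r(\bar T_j^r(t))\,\Sigma_j$$

are martingales for a filtration that contains the observed history.

We have $r^{-2}n_j^r(\bar T_j^r(t))-\mu_j\bar T_j^r(t)\to0$ in $L^1$, and $-r(R^r-R)a\to b(a)$. Test the martingale increments over $[s,t]$ against bounded continuous functions of the paths up to $s$ and of finitely many $\chi_k^r$ with $t_k\le s$. By (A.1) and uniform integrability, the resulting identities pass to the limit. Thus $M=X-b(\bar T)$ and $MM'-\Gamma(\bar T)$ are continuous martingales for the filtration generated by the limit. They remain so for its right continuous version. □
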